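# A short proof of the Chenavier–Robert theorem on clusters of extreme Poisson–Voronoi cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chenavier and Robert characterised the compound Poisson limit of the extreme cells of a Poisson–Voronoi tessellation through the Palm distribution of the cluster size. We derive their whole theorem from one formula for a generating functional, read at two scales. The formula comes from a first-order linear differential equation. The proof removes both technical hypotheses of the original theorem, and it also covers Poisson–Delaunay tessellations.

## 1. The theorem

Write $|A|$ for volume and $B_a$ for the closed ball of radius $a$ about $0$ in $\mathbb R^d$. Put $W=[-\frac12,\frac12]^d$ and $W_\rho=\rho^{1/d}W$. All limits are taken as $\rho\to\infty$, and $\rho$ is assumed large.

We treat a simple point process $Z$ as a random set and put $Z(A)=\#(Z\cap A)$. If $Z$ is stationary with intensity $\gamma\in(0,\infty)$, its Palm version $Z^0$ contains $0$ and is characterised by Campbell's formula [LP, Chapter 9]:
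$$
\mathbb E\sum_{x\in Z}F(x,Z-x)=\gamma\int\mathbb E F(x,Z^0)\,dx\qquad\text{for measurable }F\ge0. \tag{1}
$$

Let $\eta$ be a Poisson process of intensity $1$. Let $C(x)$ be the Voronoi cell of $x\in\eta$, and let $\mathcal C$ be the typical cell, with nucleus $0$. Let $g$ be any measurable real function on convex bodies. For $\tau>0$, consider levels $v_\rho(\tau)$ such that
$$
\rho\,\mathbb P\big(g(\mathcal C)>v_\rho(\tau)\big)\to\tau. \tag{2}
$$
We assume that such levels exist for one value $\tau_0$. They then exist for every $\tau$, for instance $v_{\rho\tau_0/\tau}(\tau_0)$, and we allow any choice satisfying (2). The exceedances and their rescaled process are
$$
X_{\rho,\tau}=\{x\in\eta: g(C(x)-x)>v_\rho(\tau)\},\qquad \Phi_{\rho,\tau}=W\cap\rho^{-1/d}X_{\rho,\tau}.
$$
The process $X_{\rho,\tau}$ is stationary. By the definition of the typical cell, its intensity is the probability in (2). We abbreviate $X=X_{\rho,\tau_0}$ and write $\lambda\sim\tau_0/\rho$ for its intensity.

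Let $Q=Q_\rho$ be any dilate of $W$ with
$$
|Q|/\log\rho\to\infty,\qquad |Q|/\rho\to0. \tag{3}
$$
For $k\ge1$ put
$$
\pi_{k,\rho}=\mathbb P\big(X(Q)=k\mid X(Q)>0\big),\qquad p_{k,\rho}=\mathbb P\big(X^0(Q)=k\big).
$$
Finally, $\mathrm{CP}(\nu,\pi)$ denotes a Poisson process of intensity $\nu$ on $W$ whose points carry independent multiplicities with law $\pi$ on $\{1,2,\dots\}$.

**Theorem 1.** *The following are equivalent.*

**(A)** *There is $\theta\in(0,1]$ with $\mathbb P(\Phi_{\rho,\tau_0}=\varnothing)\to e^{-\theta\tau_0}$, and $p_k=\lim p_{k,\rho}$ exists for every $k\ge1$.*

**(B)** *For every $\tau>0$, the process $\Phi_{\rho,\tau}$ converges in distribution to $\mathrm{CP}(\nu(\tau),\pi)$, where $\nu(\tau)>0$ and $\pi_k=\lim\pi_{k,\rho}$ for every $k\geq 1$.*

*When they hold,*
$$
p_k=k\theta\pi_k,\qquad \theta=\sum_{k\ge1}\frac{p_k}{k},\qquad \nu(\tau)=\theta\tau .
$$

### Previous results

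Chenavier and Robert [CR, Theorem 4] proved this for translation-invariant $g$ under two further hypotheses. (Numbering and hypotheses are quoted from the July 2016 arXiv version.)

* Their Condition (C): if finitely many deterministic points are added to $\eta$, each is an exceedance with probability $O(1/\rho)$, uniformly in their positions.
* A domination condition: $\pi_{k,\rho}\le a_k$ with $\sum_k a_k<\infty$.

Their cube has volume asymptotic to $q_\rho(\log\rho)^{1+\varepsilon}$, where $q_\rho$ and $\rho/q_\rho$ outgrow every power of $\log\rho$. It therefore satisfies (3).

Their proof has three main parts. Proposition 3 compares $\pi_{k,\rho}$ with $p_{k,\rho}$ through several pages of estimates on $k$-fold integrals, split according to the connected components of a union of cubes. Lemma 5 factorises the Laplace functional over blocks. Two limit theorems, adapted from [HHL] and [FP] and stated without proof, then give the convergence.

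I know of no other proof of the full equivalence, but two later works are close. Basrak, Molchanov and Planinić [BMP] obtain Poisson cluster limits by blocks, for regularly varying scores that admit a tail configuration. Chenavier and Otto [CO] obtain compound Poisson approximations for stabilizing statistics from the Stein-method bounds of Barbour and Månsson [BM]. These works give cluster shapes and rates respectively, which we do not consider.

### What is new

A single formula, Proposition 2, replaces all three parts of the original proof. In particular, the comparison of $\pi_{k,\rho}$ with $p_{k,\rho}$ is the compound Poisson formula itself, read in the small window $Q$. There is no factorisation over blocks, no $k$-fold integral and no appeal to an approximation theorem. From point process theory we use only (1) and the Laplace criterion: point processes on $W$ converge in distribution if and only if their Laplace functionals converge to that of the limit for all continuous $f\ge0$ [K, Theorem 4.11].

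The result is also stronger:

* Both extra hypotheses disappear. Condition (C) is a real restriction. It fails for the reciprocal of the inradius, since two sufficiently close added points are exceedances with probability one.
* Condition (3) allows $q_\rho=\log\rho$, as conjectured after Proposition 3 of [CR].
* The theorem holds for Poisson–Delaunay tessellations (Section 4), as conjectured in Section 5 of [CR].

The ingredients have precedents. The event $G$ in Step 1 is the standard one from [AB], also used in [CR]. Viewing a Palm version as a cluster plus an independent copy, as in Step 2, underlies Stein's method for compound Poisson approximation [BCL, BM, CO]. An approximate differential equation for a transform, as in Step 3, is the device of Tikhomirov [T]. The mean reciprocal cluster size appears in Aldous's clumping heuristic [A], and the rescaling from $\tau_0$ to $\tau$ is classical [HHL].

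## 2. The formula

For $a\in[0,1]$ define
$$
\Lambda_\rho(a)=\sum_{k\ge1}\frac{p_{k,\rho}}{k}\big(1-(1-a)^k\big).
$$
Thus $\Lambda_\rho(0)=0$ and $\Lambda_\rho'(a)=\mathbb E(1-a)^{X^0(Q)-1}\in[0,1]$. A *step function* is a finite linear combination of indicators of bounded boxes.

**Proposition 2.** *Fix a step function $h:\mathbb R^d\to[0,1]$. If $s=s_\rho>0$ satisfies $s^d/\log\rho\to\infty$ and $s^d=O(\rho)$, then*
$$
\mathbb E\prod_{x\in X}\big(1-h(x/s)\big)=\exp\Big(-\lambda s^d\int\Lambda_\rho(h(u))\,du\Big)+o(\lambda s^d). \tag{4}
$$

The error is small relative to $\lambda s^d$, so (4) remains informative when $\lambda s^d\to0$.

*Proof.* **Step 1: reduction to finite range.** Tile $\mathbb R^d$ by cubes of volume $5\log\rho$. Let $r$ be twice their diameter and put $R=4r$, so that $R^d=O(\log\rho)$. Truncating the cells gives the stationary process
$$
Y=\{x\in\eta: g((C(x)-x)\cap B_r)>v_\rho(\tau_0)\}.
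$$
Points of $\eta$ farther than $2r$ from $x$ do not affect $(C(x)-x)\cap B_r$. Hence, for every $a\ge0$,
$$
Y\cap B_a\ \text{ and }\ Y\setminus B_{a+R}\ \text{ are independent}, \tag{5}
$$
since they are determined by $\eta\cap B_{a+2r}$ and $\eta\setminus B_{a+2r}$ respectively.

Let $G$ be the event that every tile meeting $W_{\rho^2}+B_r$ contains a point of $\eta$. There are $O(\rho^2)$ such tiles, each empty with probability $\rho^{-5}$, so $\mathbb P(G^c)=O(\rho^{-3})$. Suppose that $G$ holds and $x\in\eta\cap W_{\rho^2}$. Every point at distance exactly $r$ from $x$ is within $r/2$ of $\eta$, so it lies outside $C(x)$. By convexity, $C(x)-x\subset B_r$. Thus, on $G$, the sets $X$ and $Y$ agree in $W_{\rho^2}$.

It follows that replacing $X$ by $Y$ changes the left side of (4) by at most $\mathbb P(G^c)=o(\lambda)$. Also, for every $\varphi:\mathbb N\to[0,1]$, the Cauchy–Schwarz inequality gives
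$$
\Big|\mathbb E\sum_{x\in X\cap W}\varphi\big(X(x+Q)\big)-\mathbb E\sum_{x\in Y\cap W}\varphi\big(Y(x+Q)\big)\Big|
\le\mathbb E\big[\eta(W)\mathbf 1_{G^c}\big]=O(\rho^{-3/2})=o(\lambda). \tag{6}
$$
By (1), the first expectation equals $\lambda\sum_kp_{k,\rho}\varphi(k)$, and the second is its analogue for $Y$. Taking $\varphi=1$ shows that the intensity of $Y$ is asymptotic to $\lambda$. Taking $\varphi(k)=(1-(1-a)^k)/k$ shows that the replacement changes $\lambda\Lambda_\rho(a)$ by $o(\lambda)$, uniformly in $a$. Since $h$ has bounded support, it changes the exponential in (4) by $o(\lambda s^d)$.

It therefore suffices to prove (4) for $Y$. In Steps 2 and 3, the symbols $\lambda$ and $\Lambda_\rho$ refer to $Y$.

**Step 2: the Palm version is nearly a cluster plus an independent copy.** We claim that, for every $a\ge0$,

> $Y^0\setminus B_{a+3R}$ has the law of $Y\setminus B_{a+3R}$ and is independent of $Y^0\cap B_a$.

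Let $F(Z)$ and $H(Z)$ be bounded nonnegative measurable functions depending only on $Z\cap B_a$ and $Z\setminus B_{a+3R}$ respectively. For fixed $x\in B_R$, the variable $F(Y-x)$ is determined by $Y\cap B_{a+R}$. The variable $H(Y-x)$ is determined by $Y\setminus B_{a+2R}$, and has mean $\mathbb EH(Y)$ by stationarity. Conditioning on $Y\cap B_{a+R}$ and using (5), we get
$$
\mathbb E\sum_{x\in Y\cap B_R}F(Y-x)H(Y-x)=\mathbb EH(Y)\cdot\mathbb E\sum_{x\in Y\cap B_R}F(Y-x).
$$
By (1), this says that $\mathbb E[F(Y^0)H(Y^0)]=\mathbb EH(Y)\,\mathbb EF(Y^0)$, which is the claim.

Call $S=Y^0\cap B_{3R}$ the cluster. By (3), we have $Q\supset B_{6R}$. The claim with $a=0$ gives
$$
\mathbb P(Y^0\cap Q\ne S)\le\mathbb P(Y\cap Q\ne\varnothing)\le\lambda|Q|\to0. \tag{7}
$$
The claim with $a=3R$ shows that $Y^0\setminus Q$ is independent of $S$ and has the law of $Y\setminus Q$. So for every measurable $w:\mathbb R^d\to[0,1]$,
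$$
\Big|\,\mathbb E\prod_{y\in Y^0\setminus\{0\}}w(y)-\mathbb E\prod_{y\in S\setminus\{0\}}w(y)\cdot\mathbb E\prod_{y\in Y}w(y)\Big|\le2\lambda|Q|, \tag{8}
$$
because, by (7), both terms are within $\lambda|Q|$ of $\mathbb E\prod_{S\setminus\{0\}}w\cdot\mathbb E\prod_{Y\setminus Q}w$.

**Step 3: a differential equation.** For $t\in[0,1]$ put
$$
L(t)=\mathbb E\prod_{x\in Y}\big(1-th(x/s)\big),\qquad I(t)=\lambda s^d\int\Lambda_\rho(th(u))\,du .
$$
The product is a polynomial in $t$, and its derivative is bounded in absolute value by the integrable variable $\sum_{x\in Y}h(x/s)$. So $L$ is continuously differentiable. Differentiating, then applying (1) with the substitution $x=su$, gives
$$
\begin{aligned}
-L'(t)&=\mathbb E\sum_{x\in Y}h(x/s)\prod_{y\in Y\setminus\{x\}}\big(1-th(y/s)\big)\\
&=\lambda s^d\int h(u)\;\mathbb E\prod_{y\in Y^0\setminus\{0\}}\big(1-th(u+y/s)\big)\,du .
\end{aligned}
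$$
Apply (8) with $w(y)=1-th(u+y/s)$. By stationarity, $\mathbb E\prod_{y\in Y}w(y)=L(t)$. Since $R/s\to0$, the step function $h$ is constant on $u+B_{3R/s}$ for all $u$ outside a set of volume $o(1)$. For these $u$, (7) gives
$$
\mathbb E\prod_{y\in S\setminus\{0\}}w(y)=\mathbb E\big(1-th(u)\big)^{\#S-1}=\Lambda_\rho'(th(u))+O(\lambda|Q|).
$$
All factors lie in $[0,1]$, so the exceptional $u$ contribute $o(1)$ to the integral. Hence, uniformly in $t$,
$$
L'(t)+I'(t)L(t)=o(\lambda s^d).
$$
Since $L(0)=1$, $I(0)=0$ and $I$ is nondecreasing,
$$
L(1)-e^{-I(1)}=\int_0^1e^{I(t)-I(1)}\big(L'(t)+I'(t)L(t)\big)\,dt=o(\lambda s^d).
$$
This is (4). ∎

## 3. Proof of Theorem 1

Put $\theta_\rho=\Lambda_\rho(1)=\sum_kp_{k,\rho}/k\in(0,1]$. We first read (4) at two scales, assuming neither (A) nor (B).

**The large window.** Taking $s^d=\rho$ and $h=\mathbf 1_W$ gives
$$
\mathbb P(\Phi_{\rho,\tau_0}=\varnothing)=e^{-\theta_\rho\tau_0}+o(1). \tag{9}
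$$

**The small window.** Take $s^d=|Q|$ and $h=(1-z)\mathbf 1_W$, where $0\le z<1$. Since $\lambda|Q|\to0$, expanding the exponential gives
$$
\mathbb P(X(Q)>0)\Big(1-\sum_k\pi_{k,\rho}z^k\Big)=1-\mathbb Ez^{X(Q)}=\lambda|Q|\Big(\theta_\rho-\sum_k\frac{p_{k,\rho}}kz^k+o(1)\Big).
$$
At $z=0$ this reads $\mathbb P(X(Q)>0)=\lambda|Q|(\theta_\rho+o(1))$. Substituting back, we obtain
$$
\sum_k\Big(\theta_\rho\pi_{k,\rho}-\frac{p_{k,\rho}}k\Big)z^k\to0\qquad(0\le z<1).
$$
The coefficients lie in $[-1,1]$. Any coefficientwise subsequential limit is therefore a power series vanishing on $[0,1)$, and so is zero. Thus
$$
p_{k,\rho}-k\theta_\rho\pi_{k,\rho}\to0\qquad\text{for every }k\ge1. \tag{10}
$$

**(B) implies (A).** Since $W$ is compact, the total number of points converges in distribution. So $\mathbb P(\Phi_{\rho,\tau_0}=\varnothing)\to e^{-\nu(\tau_0)}$. By (9), $\theta_\rho\to\theta:=\nu(\tau_0)/\tau_0$, which therefore lies in $(0,1]$. By (10), $p_{k,\rho}\to k\theta\pi_k$.

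**(A) implies (B) and the identities.** By (9), $\theta_\rho\to\theta$. The terms with $k>n$ contribute at most $1/n$ to $\Lambda_\rho(a)$, so
$$
\Lambda_\rho(a)\to\sum_k\frac{p_k}k\big(1-(1-a)^k\big)\qquad(0\le a\le1).
$$
At $a=1$ this gives $\theta=\sum_kp_k/k$. Hence $\pi_k:=p_k/(k\theta)$ defines a probability distribution, and $\pi_{k,\rho}\to\pi_k$ by (10).

Fix $\tau>0$ and put $\rho'=\rho\tau_0/\tau$. The sets $X_{\rho,\tau}$ and $X_{\rho',\tau_0}$ differ only in their level, so one contains the other. Each has $\tau+o(1)$ expected points in $W_\rho$. They therefore agree in $W_\rho$ with probability tending to $1$.

Now apply (4) with $\rho'$ in place of $\rho$, and with $s^d=\rho$. For every step function $h:W\to[0,1]$, extended by zero, we get
$$
\mathbb E\prod_{x\in\Phi_{\rho,\tau}}(1-h(x))\to\exp\Big(-\theta\tau\int_W\Big[1-\sum_k\pi_k(1-h(u))^k\Big]du\Big).
$$
The left side is monotone in $h$, and the right side is continuous under uniform convergence of $h$. Squeezing between step functions extends the limit to continuous $h:W\to[0,1]$. With $h=1-e^{-f}$, it says that the Laplace functional of $\Phi_{\rho,\tau}$ converges to that of $\mathrm{CP}(\theta\tau,\pi)$. This proves (B) and the three identities. ∎

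## 4. Poisson–Delaunay tessellations

Let $\eta$ now have intensity $\gamma$, and let $V$ be the set of circumcentres of its Delaunay simplices. Write $C(x)$ for the simplex with circumcentre $x\in V$. As in [CR], choose $\gamma$ so that $V$ has intensity $1$. Define $\mathcal C$ and $X_{\rho,\tau}$ as before, with $V$ as the set of nuclei.

**Theorem 3.** *Theorem 1 holds for the Poisson–Delaunay tessellation.*

*Proof.* Only Step 1 used the geometry of the cells. Take tiles of volume $5\gamma^{-1}\log\rho$, and define $r$, $R$ and $G$ from them as before. Put
$$
Y=\{x\in X:\operatorname{dist}(x,\eta)\le r\}.
$$
Almost surely, $V$ consists of the points having $d+1$ nearest neighbours in $\eta$, and these neighbours are the vertices of the corresponding simplex. So whether $x\in Y$ is determined by $\eta\cap(x+B_r)$, which gives (5). On $G$, the sets $X$ and $Y$ again agree in $W_{\rho^2}$.

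In (6) we replace $\eta(W)$ by $V(W)$, so it remains to check that $\mathbb E[V(W)^2]<\infty$. If $n\le\operatorname{dist}(0,\eta)<n+1$, every simplex with circumcentre in $W$ has its vertices in $B_{n+1+\sqrt d}$. In that case $V(W)\le\eta(B_{n+1+\sqrt d})^{d+1}$. By Cauchy–Schwarz,
$$
\mathbb E[V(W)^2]\le\sum_{n\ge0}\Big(\mathbb E\big[\eta(B_{n+1+\sqrt d})^{4d+4}\big]\Big)^{1/2}e^{-\gamma|B_n|/2}.
$$
The sum is finite, because the Poisson moments grow polynomially in $n$. The rest of the proof is unchanged. ∎
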